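# Bubble-tree convergence of Ricci shrinkers without neck analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bubble-tree theorem of Buzano and Yudowitz for gradient Ricci shrinkers, including the energy identity, in all dimensions $n\ge4$. The bubbles are chosen as a maximal independent family of non-flat blow-ups. A single inequality, valid for arbitrary Borel sets, shows that any leftover energy would produce one more bubble. The proof uses no neck regions and no induction over a tree, and it does not need orientability.

## 1. The theorem and what is new

A *shrinker* is a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ such that $\mathrm{Ric}+\nabla^2f=\frac12g$, normalised by $\int(4\pi)^{-n/2}e^{-f}=1$. Its base point $p$ is a minimum point of $f$, and its entropy is
$$\mu(g)=\int(|\nabla f|^2+\mathrm{scal}+f-n)(4\pi)^{-n/2}e^{-f}.$$
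We write $|Z|$ for the volume of a set $Z$, and
$$\mathcal E(Z)=\int_Z|\mathrm{Rm}|^{n/2}$$
for its *energy*, which is scale invariant.

Throughout, $(M_i,g_i,f_i,p_i)$ is a sequence of shrinkers of dimension $n\ge 4$ with
$$\mu(g_i)\ge\underline\mu>-\infty,\qquad \mathcal E(B(p_i,r))\le E(r)<\infty\quad\text{for all } i,r. \tag{H}$$
For $n=4$ the second condition follows from the first [HM2]. By Haslhofer and Müller [HM1], a subsequence converges in the pointed orbifold Cheeger–Gromov sense to an orbifold shrinker $(M_\infty,g_\infty,f_\infty,p_\infty)$. We pass to this subsequence. Let $\mathcal Q$ be the set of orbifold points of $M_\infty$, and put $\mathcal Q_r=\mathcal Q\cap B(p_\infty,r)$.

An *ALE bubble* is a complete, non-flat, Ricci-flat orbifold with finitely many singular points, finite energy and one end, which is ALE of order $\tau=n-1$, and of order $\tau=n$ if $n=4$ or if it is Kähler. Here ALE of order $\tau$ means that the end has coordinates in $(\mathbb R^n\setminus B_R)/\Gamma$, with $\Gamma\subset O(n)$ finite and acting freely, in which the metric satisfies $\partial^\ell(h_{ab}-\delta_{ab})=O(|x|^{-\tau-\ell})$ for all $\ell\geq 0$.

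A *point-scale sequence at* $x\in M_\infty$ is a sequence $(x_i,s_i)$ with $M_i\ni x_i\to x$ and $0<s_i\to0$. Its *rescalings* are $(M_i,s_i^{-2}g_i,x_i)$. Two such sequences $(x_i,s_i)$ and $(y_i,t_i)$ are *independent* if
$$\frac{s_i}{t_i}+\frac{t_i}{s_i}+\frac{d(x_i,y_i)}{s_i+t_i}\to\infty .$$
Sequences at different points are always independent.

**Theorem.** *After passing to a subsequence, there are, for every $q\in\mathcal Q$, point-scale sequences $(q_i^k,r_i^k)$ at $q$ and ALE bubbles $(V^k,h^k,q^k_\infty)$, $1\le k\le N_q$, with the following properties.*

1. *The sequences $(q_i^k,r_i^k)$ are pairwise independent.*
2. *The rescalings of $(q_i^k,r_i^k)$ converge to $(V^k,h^k,q^k_\infty)$ in the pointed orbifold Cheeger–Gromov sense.*
3. *If a point-scale sequence at $q$ is independent of all the $(q_i^k,r_i^k)$, then every subsequence of its rescalings subconverges to a flat limit.*
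4. *For every $r>0$, $\ \sum_{q\in\mathcal Q_r}N_q\le C(n)\,e^{-\underline\mu}E(2r)$.*
5. *If $\mathcal Q\cap\partial B(p_\infty,r)=\emptyset$, then*
$$\lim_{i\to\infty}\mathcal E(B(p_i,r))=\mathcal E(B(p_\infty,r))+\sum_{q\in\mathcal Q_r}\sum_{k=1}^{N_q}\mathcal E(V^k).$$

Subsequences are unavoidable in (3), since one can interlace two sequences with different flat limits.

### Previous work

For Einstein manifolds, orbifold compactness goes back to Anderson [An] and Bando–Kasue–Nakajima [BKN]. Bubble trees were constructed by Bando [Ba] for Einstein metrics and by Anderson–Cheeger [AC] under Ricci bounds.

For oriented shrinkers, the theorem above is Theorem 1.2 of Buzano and Yudowitz [BY], with an unspecified bound $N(\underline\mu,E(2r))$ in (4). To my knowledge theirs is the only proof, and the later paper [Y] builds on it. After establishing compactness of blow-ups, that proof uses:

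- a connectedness and diameter estimate for small annuli;
- a neck theorem, showing that annuli of small energy are close to flat cones;
- an energy estimate on such annuli;
- an improved Kato inequality, obtained from Branson's theory of Stein–Weiss operators;
- Bando's gap theorem;
- an inductive construction of the tree from its leaves, with a case analysis of the relative positions of the bubbles.

### What is new

The contribution here is the proof. Its core is Proposition 2: *a set carrying a definite amount of energy fills a definite fraction of some ball $B(x,s)$ with points where $|\mathrm{Rm}|>s^{-2}$.* The set is arbitrary and its energy need not be small. We can therefore apply this to whatever remains after the bubbles are removed, without knowing the shape of that remainder.

This eliminates the annuli, the neck theorem, the neck energy estimate and the tree induction. The Kato inequality, energy gap and connectedness statement that we still need are each proved directly in a paragraph. As by-products, orientability is removed and the bound in (4) becomes explicit. We do not reprove the neck theorem itself, which [BY] also use for their topological corollaries.

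The method adapts known ideas. Combining a Lorentz-space bound with smallness in weak $L^p$ is the approach of Lin and Rivière [LR] to energy quantization. Extracting profiles until the remainder vanishes follows Solimini [So] and Gérard [Ge]. The dyadic truncation is Maz'ya's [Ma], and the use of a refined Kato inequality for curvature comes from [BKN].

## 2. Standard facts

All results quoted here predate [BY], and none concerns the loss of energy in a limit.

If $\mathrm{Ric}+\nabla^2f=\lambda g$ with $\lambda$ constant, and $\Delta_f=\Delta-\nabla_{\nabla f}$, the Bianchi identities give (see [PW], [HM1, §2])
$$\nabla_aR_{abcd}=R_{abcd}\nabla_af,\qquad \Delta_f\mathrm{Rm}=2\lambda\,\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}. \tag{2.1}$$

Put $2^*=\frac{2n}{n-2}$ and $D(w)=\int\big(|\nabla w|^2+|\mathrm{scal}|\,w^2\big)$. On a shrinker with $\mu\ge\underline\mu$, the following hold for $x\in B(p,r)$ and $0<s\le t\le1$. The positive constants $A,\kappa,C_\ell$ and $\varepsilon\le1$ depend only on $n,\underline\mu,r$ (and $\ell$).

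**(V) Volume** ([HM1, §2], [WW, Theorem 1.2]). We have $|\nabla f|(x)\le A$, $|B(p,r)|\le A$, and
$$\kappa\le t^{-n}|B(x,t)|\le e^{At}s^{-n}|B(x,s)|.$$
Letting $s\to0$ gives $|B(x,t)|\le e^A\omega_nt^n$, where $\omega_n$ is the volume of the Euclidean unit ball.

**(E) $\varepsilon$-regularity** ([HM1, Lemma 3.3]). If $s\le\varepsilon$ and $\mathcal E(B(x,s))\le\varepsilon$, then on $B(x,s/4)$
$$|\nabla^\ell\mathrm{Rm}|\le C_\ell\, s^{-2-\ell}\,\mathcal E(B(x,s))^{2/n}\qquad(\ell\ge0).$$

**(P) Poincaré inequality** ([MW, §3]). For Lipschitz $\phi$,
$$\inf_{c\in\mathbb R}\int_{B(x,s)}|\phi-c|^2\le As^2\int_{B(x,s)}|\nabla\phi|^2 .$$

**(S) Sobolev inequality** ([LW, Theorem 1.1]). For compactly supported $w\in H^1(M)$,
$$\|w\|_{2^*}^2\le C_S\,D(w),\qquad C_S=C(n)e^{-2\underline\mu/n}.$$

We also use two classical theorems about a single Ricci-flat space.

**(B)** Let $V$ be a complete, locally compact length space which is a Ricci-flat $n$-manifold outside a finite set $S$. Suppose that $\mathcal E(V)<\infty$, that $C^{-1}s^n\le|B(y,s)|\le Cs^n$ for all balls, and that $\|w\|_{2^*}\le C\|\nabla w\|_2$ for $w\in C_c^\infty(V\setminus S)$.

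- If small punctured balls about the points of $S$ are connected, then $V$ is a smooth Riemannian orbifold [BKN, Theorem 5.1].
- If moreover $V$ has one end, then it is ALE of order $n-1$, and of order $n$ if $n=4$ or $V$ is Kähler [BKN, Theorem 1.5].

The second result concerns only the end. We apply it to orbifolds exactly as is done in [Ba] and [BY].

**Convergence.** We say that $X_i\to X$ *smoothly off* a locally finite set $S\subset X$ if there are pointed Gromov–Hausdorff approximations $\Phi_i:X\to X_i$, with errors tending to zero, with the following property. Near each compact subset of $X\setminus S$, the maps $\Phi_i$ are eventually smooth embeddings and the pulled-back metrics converge smoothly. When $X$ is an orbifold, this is pointed orbifold Cheeger–Gromov convergence. We do not assume that the points of $S$ are singular.

For our shrinkers and their rescalings, such convergence has the following consequence.

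**(C)** *If $y_i\to y$ and $R,\delta>0$, there is a compact set $K\subset B(y,R)\setminus S$ such that $|B(y_i,R)\setminus\Phi_i(K)|<\delta$ for large $i$. In particular, volumes of balls converge.*

To see this, let $K_\pm=\{d(y,\cdot)\le R\pm\sigma,\ d(S,\cdot)\ge\sigma\}$. An almost isometric embedding of a small closed ball covers the ball of half the radius about the image of its centre. So for large $i$, the ball $B(y_i,R)$ is covered by $\Phi_i(K_+)$ and boundedly many balls of radius $2\sigma$ centred in $\Phi_i(S)$. These balls have volume $O(\sigma^n)$ by (V). Also $|K_+\setminus K_-|\to0$ as $\sigma\to0$, because distance spheres have measure zero. Take $K=K_-$ with $\sigma$ small.

## 3. The key inequality

Put $v=|\mathrm{Rm}|^{(n-2)/4}$, so that $v^{2^*}=|\mathrm{Rm}|\,v^2=|\mathrm{Rm}|^{n/2}$.

**Lemma 1.** *Suppose $\mathrm{Ric}+\nabla^2f=\lambda g$ with constant $\lambda\ge0$ on a possibly incomplete manifold of dimension $n\geq4$. For every compactly supported Lipschitz function $\phi$, we have $\phi v\in H^1$ and*
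$$D(\phi v)\le C(n)\int\big(\phi^2|\mathrm{Rm}|+\phi^2|\nabla f|^2+|\nabla\phi|^2\big)v^2 .$$

*Proof.* At a point where $\mathrm{Rm}\ne0$, put $\xi=\nabla\log|\mathrm{Rm}|$ and $X=\big|\nabla|\mathrm{Rm}|\big|=|\xi||\mathrm{Rm}|$. Write
$$\nabla\mathrm{Rm}=\xi\otimes\mathrm{Rm}+P.$$
Then $P_{abcde}R_{bcde}=0$, so $|\nabla\mathrm{Rm}|^2=X^2+|P|^2$. The first identity in (2.1) gives
$$|\iota_\xi\mathrm{Rm}|\le|\nabla f||\mathrm{Rm}|+\sqrt n\,|P|.$$
Contracting $\nabla_aR_{bcde}+\nabla_bR_{cade}+\nabla_cR_{abde}=0$ with $\xi_aR_{bcde}$ gives
$$X^2=2\,\xi_aR_{bcde}\nabla_bR_{acde}\le2|\iota_\xi\mathrm{Rm}|^2+2X|P| .$$
Together these yield $X^2\le8|\nabla f|^2|\mathrm{Rm}|^2+(8n+4)|P|^2$. With $\theta=1/(8n+4)$ we obtain the Kato inequality
$$|\nabla\mathrm{Rm}|^2\ge(1+\theta)X^2-|\nabla f|^2|\mathrm{Rm}|^2. \tag{3.1}$$

Let $u=(|\mathrm{Rm}|^2+\delta^2)^{1/2}$ with $\delta>0$. Then $|\nabla u|\le X$ where $\mathrm{Rm}\neq0$, and $\nabla u=0$ elsewhere. By (2.1) and (3.1), at every point
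$$u\Delta_fu\ge|\nabla\mathrm{Rm}|^2-|\nabla u|^2-Cu^3\ge\theta|\nabla u|^2-|\nabla f|^2u^2-Cu^3 .$$
Applying Young's inequality to the drift term gives
$$\tfrac\theta2|\nabla u|^2\le u\Delta u+C(u+|\nabla f|^2)u^2 .$$
Multiply by $\phi^2u^{n/2-3}$ and integrate. Since $n/2-2\ge0$, integration by parts gives
$$\int\phi^2u^{\frac n2-2}\Delta u\le2\int|\phi|\,u^{\frac n2-2}|\nabla\phi||\nabla u|\le\frac\theta4\int\phi^2u^{\frac n2-3}|\nabla u|^2+\frac4\theta\int|\nabla\phi|^2u^{\frac n2-1}.$$
Hence
$$\int\phi^2\big|\nabla u^{\frac{n-2}4}\big|^2\le C\int\big(\phi^2u+\phi^2|\nabla f|^2+|\nabla\phi|^2\big)u^{\frac n2-1}.$$
By the product rule and $|\mathrm{scal}|\le Cu$, the same bound holds for $D(\phi u^{(n-2)/4})$. Now let $\delta\to0$ and use weak compactness in $H^1$. ∎

**Proposition 2.** *Let $M$ be a shrinker satisfying (H). For a Borel set $Z\subset B(p,r)$, define*
$$m(Z)=\sup_{x\in B(p,r),\ s>0}\ s^{-n}\,\big|Z\cap B(x,s)\cap\{|\mathrm{Rm}|>s^{-2}\}\big| .$$
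*Then*
$$\mathcal E(Z)\le C\,m(Z)^{2/n},$$
*where $C$ depends only on $n,\underline\mu,r$ and $E(r+1)$.*

*Proof.* For $j\in\mathbb Z$ let $a_j=(2^j)^{2^*}|Z\cap\{v>2^j\}|$. Then
$$\mathcal E(Z)=\int_Zv^{2^*}\le2^{2^*}\sum_ja_j\le2^{2^*}\Big(\sup_ja_j\Big)^{2/n}\sum_ja_j^{(n-2)/n}. \tag{3.2}$$

*The last sum is bounded.* Let $\phi$ be a $1$-Lipschitz cutoff which equals $1$ on $B(p,r)$ and $0$ outside $B(p,r+1)$, and put $w=\phi v$. Since $v^2\le1+|\mathrm{Rm}|^{n/2}$, Lemma 1, (V) and (H) give $D(w)\le C$.

The truncations $w_j=\min\{(w-2^{j-1})_+,\,2^{j-1}\}$ are nonnegative and sum to $w$, and their gradients live on disjoint sets. So $\sum_jD(w_j)\le D(w)$. Since $w_j=2^{j-1}$ on $Z\cap\{v>2^j\}$, (S) gives
$$\sum_ja_j^{(n-2)/n}\le4\sum_j\|w_j\|_{2^*}^2\le4C_SD(w)\le C .$$

*Each $a_j$ is at most $C\,m(Z)$.* Define $s$ by $2^j=s^{-(n-2)/2}$. Then $a_j=s^{-n}|Y|$, where $Y=Z\cap\{|\mathrm{Rm}|>s^{-2}\}$. Take a maximal $s$-separated set $x_1,\dots,x_L$ in $Y$. The balls $B(x_l,s)$ cover $Y$, so $a_j\le L\,m(Z)$. The balls $B(x_l,s/2)$ are disjoint, and we use them to bound $L$.

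If $s\le\varepsilon$, then (E) and $|\mathrm{Rm}|(x_l)>s^{-2}$ show that each $B(x_l,s/2)$ has energy at least $\min\{\varepsilon,(4C_0)^{-n/2}\}$. So $L\le C$ by (H). If $s>\varepsilon$, then $L\kappa(\varepsilon/2)^n\le|B(p,r+1)|$, so $L\le C$ by (V).

Inserting both bounds in (3.2) finishes the proof. ∎

## 4. Blow-up limits

**Lemma 3.** *The rescalings of any point-scale sequence $(x_i,s_i)$ subconverge, in the pointed orbifold Cheeger–Gromov sense, to a limit $(V,h)$ which is either flat or an ALE bubble.*

*Proof.* Fix $r$ with $B(x_i,1)\subset B(p_i,r)$ for all $i$. By (V) and Gromov's compactness theorem, the rescalings subconverge to a complete, locally compact length space $V$. We may assume that their energy measures converge weakly, to a measure of mass at most $E(r)$. Let $S$ be the finite set of its atoms of mass at least $\varepsilon$. By (E), (V) and the local Cheeger–Gromov compactness theorem, a subsequence converges smoothly off $S$. In particular $\mathcal E(V)\le E(r)$.

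In the metrics $\tilde g_i=s_i^{-2}g_i$ we have $\mathrm{Ric}+\nabla^2f_i=\frac12s_i^2\tilde g_i$, and $|\nabla f_i|\le As_i$ on balls of fixed radius about $x_i$. So $f_i-f_i(x_i)\to0$ locally uniformly. Passing to the limit in the sense of distributions gives $\mathrm{Ric}_h=0$ on $V\setminus S$.

By (V) and (C), every ball in $V$ satisfies $\kappa s^n\le|B(y,s)|\le Cs^n$. In particular $V$ is noncompact. The scale-invariant inequality (S) passes to the limit as
$$\|w\|_{2^*}^2\le C_S\|\nabla w\|_2^2\quad\text{for } w\in H^1 \text{ with compact support in }V\setminus S. \tag{4.1}$$

It remains to check the two connectedness hypotheses in (B). Both follow from
$$\inf_c\int_{B(z,s)}|\phi-c|^2\le As^2\int_{B(z,2s)}|\nabla\phi|^2, \tag{4.2}$$
which holds for all $z\in V$, $s>0$ and all bounded, locally Lipschitz $\phi$ on $B(z,2s)\setminus S$. To prove (4.2) when $\phi$ vanishes near $S$, transplant $\phi$ by $\Phi_i$, extend it by zero near $\Phi_i(S)$, and apply (P). In general, apply this to $\chi_\delta\phi$, where
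$$\chi_\delta=\min\{1,(\delta^{-1}d(S,\cdot)-1)_+\},$$
and let $\delta\to0$, using $\int|\nabla\chi_\delta|^2=O(\delta^{n-2})$.

Suppose $B(z,2s)\cap S=\{z\}$. Every component of $B(z,2s)\setminus\{z\}$ meets $B(z,s)$, as one sees by following a shortest path to $z$. If there were two components, the indicator function of one of them would violate (4.2). So small punctured balls are connected.

Suppose next that the complement of a compact set $K$ has two unbounded components $U_1,U_2$. Let $\phi=\min\{1,d(K,\cdot)\}$ on $U_1$ and $\phi=0$ elsewhere. For fixed $z$ and large $s$, the ball $B(z,s)$ contains a ball of radius $s/4$ in $U_1$ on which $\phi=1$, and another in $U_2$ on which $\phi=0$. The left side of (4.2) is then at least $\frac\kappa2(s/4)^n$, while the right side is $O(s^2)$. This is impossible, so $V$ has one end and (B) applies. ∎

We call a point-scale sequence *bubbling* if its rescalings converge to a non-flat limit.

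**Lemma 4.** *If $(x_i,s_i)$ is a bubbling sequence at $x$ with limit $V$, then $\mathcal E(V)\ge c(n)e^{\underline\mu}$ and $x\in\mathcal Q$.*

*Proof.* Fix $z\in V$ and let $\phi=\chi_\delta\cdot\min\{1,(2-\delta\, d(z,\cdot))_+\}$. The volume bounds show that $\int|\nabla\phi|^n$ stays bounded as $\delta\to0$. By Hölder's inequality and $\mathcal E(V)<\infty$,
$$\int|\nabla\phi|^2v^2\le C\,\mathcal E(\{\nabla\phi\neq0\})^{(n-2)/n}\to0 .$$
Apply (4.1) to $\phi v$, use Lemma 1 on $V\setminus S$ with $f=0$ and $\lambda=0$, and let $\delta\to0$. This gives
$$\mathcal E(V)^{(n-2)/n}\le C(n)\,C_S\,\mathcal E(V).$$
Since $\mathcal E(V)>0$ and $C_S=C(n)e^{-2\underline\mu/n}$, the first claim follows.

Now suppose $x\notin\mathcal Q$. Let $y\in V\setminus S$ and $y_i=\Phi_i(y)$, so that $y_i\to x$ in the unscaled metrics. For $\sigma>0$ and $0<t\le1$, (V) and (C) give
$$\frac{|B_V(y,\sigma)|}{\sigma^n}=\lim_i\frac{|B(y_i,\sigma s_i)|}{(\sigma s_i)^n}\ge e^{-At}\lim_i\frac{|B(y_i,t)|}{t^n}=e^{-At}\,\frac{|B(x,t)|}{t^n}.$$
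Since $x$ is a smooth point, the right side tends to $\omega_n$ as $t\to0$. For small $\sigma$, the equality case of Bishop's inequality now shows that the Ricci-flat ball $B_V(y,\sigma)$ is flat. Thus $V$ is flat, a contradiction. ∎

## 5. Proof of the theorem

### Step 1. Independent bubbles carry disjoint energy

Let $(q_i^k,r_i^k)$, $1\le k\le N$, be pairwise independent bubbling sequences at points of $B(p_\infty,r)$. Denote their limits, exceptional sets and approximation maps by $V^k$, $S^k$ and $\Phi_i^k$. Use the index $k=0$ for the unscaled convergence, with $(q_i^0,r_i^0)=(p_i,1)$ and $V^0=B(p_\infty,r)$. We claim that
$$\sum_{k=0}^N\mathcal E(V^k)\le\liminf_{i\to\infty}\mathcal E(B(p_i,r)). \tag{5.1}$$

Take compact sets $K^k\subset V^k\setminus S^k$. For large $i$ the images $\Phi_i^k(K^k)$ lie in $B(p_i,r)$, and their energies tend to $\mathcal E(K^k)$. So it suffices to show that these images are eventually disjoint.

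Suppose $y_i\in\Phi_i^k(K^k)\cap\Phi_i^l(K^l)$ along a subsequence, with $k\ne l$. Then $d(q_i^k,q_i^l)\le C(r_i^k+r_i^l)$. By independence, after passing to a further subsequence and possibly exchanging $k$ and $l$, we have $r_i^l/r_i^k\to0$. (This is automatic if one index is $0$.) In particular $l\neq0$.

Smooth convergence near $K^k$ gives $|\mathrm{Rm}|\le C(r_i^k)^{-2}$ on $B(y_i,cr_i^k)$ for some $c>0$. For each $R$, this ball eventually contains $B(q_i^l,Rr_i^l)$. Hence $V^l$ is flat, a contradiction. This proves (5.1).

Together with Lemma 4, it gives
$$N\le C(n)e^{-\underline\mu}E(2r). \tag{5.2}$$

### Step 2. A maximal family: proof of (1)–(4)

Start with the empty family and $r=1$. Suppose some subsequence carries a bubbling sequence, at a point of $B(p_\infty,r)$, which is independent of all those already chosen. Then pass to that subsequence and add the new sequence to the family. By (5.2) this stops after finitely many steps. Continue in the same way with $r=2,3,\dots$, and take a diagonal subsequence. The resulting family is maximal:

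> $(*)$ No subsequence carries a bubbling sequence that is independent of every member of the family.

By Lemma 4, every member is located at a point of $\mathcal Q$. Properties (1) and (2) hold by construction and Lemma 3. Property (3) follows from Lemma 3 and $(*)$. Property (4) is (5.2).

### Step 3. No energy is left over: proof of (5)

Number the members located in $\mathcal Q_r$ by $k=1,\dots,N$, and use the notation of Step 1. If (5) fails, then by (5.1) there is $\eta>0$ such that, along a subsequence,
$$\mathcal E(B(p_i,r))\ge\sum_{k=0}^N\mathcal E(V^k)+2\eta .$$

For each integer $j\geq1$, (C) provides compact sets $K^k\subset V^k\setminus S^k$ such that, for all large $i$, the remainder
$$Z=B(p_i,r)\setminus\bigcup_{k=0}^N\Phi_i^k(K^k)$$
satisfies $|Z|\le1/j$ and $|Z\cap B(q_i^k,jr_i^k)|\le(r_i^k)^n/j$ for $1\le k\le N$. For large $i$ it also satisfies $\mathcal E(Z)\ge\eta$, because $\mathcal E(\Phi_i^k(K^k))\to\mathcal E(K^k)\le\mathcal E(V^k)$.

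Choose one such index $i$ for each $j$, increasing with $j$. Along this subsequence we have sets $Z_i\subset B(p_i,r)$ with $\mathcal E(Z_i)\ge\eta$ and
$$|Z_i|\to0,\qquad (r_i^k)^{-n}\,|Z_i\cap B(q_i^k,Rr_i^k)|\to0\quad\text{for all }R>0,\ 1\le k\le N. \tag{5.3}$$

By Proposition 2, there are $c>0$, points $x_i\in B(p_i,r)$ and scales $s_i>0$ with
$$\big|Z_i\cap B(x_i,s_i)\cap\{|\mathrm{Rm}|>s_i^{-2}\}\big|\ge c\,s_i^n. \tag{5.4}$$
Since $|Z_i|\to0$, we have $s_i\to0$. Pass to a subsequence such that $x_i\to x\in\overline{B(p_\infty,r)}$ and the rescalings of $(x_i,s_i)$ converge to a limit $(V,h)$, smoothly off $S$.

*The sequence $(x_i,s_i)$ is bubbling.* Apply (C) to its rescalings with $R=1$ and $\delta=c$, obtaining a compact set $K\subset V\setminus S$. By (5.4), for large $i$ the set $\Phi_i(K)$ contains a point where the rescaled curvature has norm greater than $1$. Hence $\max_K|\mathrm{Rm}_h|\ge1$.

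*It is independent of the family.* By Lemma 4, $x\in\mathcal Q$. Since $\mathcal Q\cap\partial B(p_\infty,r)=\emptyset$, we have $x\in\mathcal Q_r$, so only the members $1\le k\le N$ need to be considered. Suppose independence from $(q_i^k,r_i^k)$ fails. Then for some $R$, along a subsequence,
$$s_i\ge r_i^k/R\qquad\text{and}\qquad B(x_i,s_i)\subset B(q_i^k,Rr_i^k).$$
But then (5.4) contradicts (5.3).

These two facts contradict $(*)$. This proves (5) and completes the proof of the theorem. ∎

**Remark.** Every $q\in\mathcal Q$ has $N_q\ge1$. Indeed, Steps 1 and 3 apply unchanged to small balls $B(q_i,\rho)$ with $q_i\to q$. If $N_q=0$, they give $\mathcal E(B(q_i,\rho))\to\mathcal E(B(q,\rho))$, which is less than $\varepsilon$ for small $\rho$. By (E) and (V), $q$ would then be a smooth point.
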